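\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ang}[1]{\langle #1 \rangle}

\begin{document}

\title{One Interpolation Yields Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof that, over every field, the matrix multiplication exponent satisfies
\[\omega\le\log_2 5<2.322.\]
This implies the bound $\omega<2.371177$ of [Alman, Duan, Vassilevska Williams, Xu, Xu, Zhou, arXiv:2404.16349], and the same argument gives all of their bounds for rectangular matrices. The algorithm writes a batch of matrices into two polynomials, multiplies them pointwise on a grid too small to determine their product, interpolates anyway, and recurses. The bound $2.322$ was recently derived by Li and by Do\u{g}an, Lysikov, Sakabe and Walter from OpenAI's separation technique. We replace their chain of tensor degenerations by one exact identity, so that neither border rank nor any theory of degenerations is needed.
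\end{abstract}

\section{Introduction}

How many arithmetic operations does it take to multiply two $n\times n$ matrices? The answer is written $n^{\omega+o(1)}$, and Strassen \cite{Str69} was the first to show that $\omega<3$. Likewise, $\omega(1,\kappa,1)$ denotes the exponent for multiplying an $n\times n^\kappa$ matrix by an $n^\kappa\times n$ matrix.

For almost forty years, progress on these exponents came from the laser method \cite{Str87,CW90}. Building on \cite{DWZ23,VXXZ24}, Alman, Duan, Vassilevska Williams, Xu, Xu and Zhou \cite{ADV25} refined that method to prove the bounds in the last column of Table~\ref{table:result}. Their bound $\omega<2.371177$ uses a solution, found in \cite{DEK26}, to an optimization problem with millions of variables. In 2026, OpenAI \cite{Ope26a,Ope26b} introduced a technique for separating tensors that share variables, and reached $\omega\le 9/4$. That proof has since been streamlined, made constructive, and extended to all fields and to rectangular matrices \cite{Lu26,Uzn26,Pas26,ABZ26,Li26,DLSW26}. The shortest earlier route below $2.371177$ that we know of is due to Li \cite{Li26} and to Do\u{g}an, Lysikov, Sakabe and Walter \cite{DLSW26}. They apply separation to a tensor from \cite{Str87} and get $\omega<2.322$.

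In this paper we prove all the exponent bounds of \cite{ADV25} using only polynomial interpolation and block recursion. They are consequences of a single inequality. Throughout, logarithms are to base $2$, and $H(\theta)\defeq-\theta\log\theta-(1-\theta)\log(1-\theta)$.

\begin{theorem}\label{thm:main}
Over every field, for every integer $q\ge2$ and every $\theta\in(0,1)$,
\[\omega\bigl(\theta\log q,\;H(\theta),\;(1-\theta)\log q\bigr)\le\log(q+1).\]
\end{theorem}

For $q=4$ and $\theta=1/2$, the theorem reads
\[\omega\le\log 5<2.322.\]
Three more choices of $(q,\theta)$ give the rest of Table~\ref{table:result}. They also show that $\omega(1,\kappa,1)=2$ for $\kappa\le0.42$, and that the solution $\mu$ of $\omega(1,\mu,1)=1+2\mu$ satisfies $\mu<0.525$, compared with $\mu<0.5275$ in \cite{ADV25}. None of these numbers is a record. Our contribution is the proof, which is contained in Sections~\ref{sec:interp} and~\ref{sec:rec}.

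\begin{table}[ht]
\caption{Upper bounds on $\omega(1,\kappa,1)$ over every field, for each $\kappa$ listed in \cite{ADV25}.}\label{table:result}
\centering
\medskip
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & from Theorem~\ref{thm:main} & from \cite{ADV25}\\
\hline
0.33 & 2 & 2.000092\\
0.34 & 2 & 2.000520\\
0.35 & 2 & 2.001243\\
0.40 & 2 & 2.009280\\
0.50 & 2.037 & 2.042776\\
0.5275 & 2.050 & 2.054999\\
0.60 & 2.084 & 2.092351\\
0.70 & 2.135 & 2.152770\\
0.80 & 2.198 & 2.220639\\
0.90 & 2.260 & 2.293941\\
1.00 & \textbf{2.322} & \textbf{2.371177}\\
1.50 & 2.746 & 2.794633\\
2.00 & 3.170 & 3.250035\\
\hline
\end{tabular}
\end{table}

\section{Technical Overview}

This section explains what we take from earlier proofs and which of their steps we remove. It uses the usual language of tensors, but nothing after it depends on that language.

\subsection{Separation and Strassen's Tensor}

Strassen's tensor $\sum_{i=1}^q(x_0y_i+x_iy_0)z_i$ has border rank $q+1$ \cite{Str87}. Its $(a+b)$-th power contains $M=\binom{a+b}{a}$ outer products of size $q^a\times q^b$, one for each set $S$ of $a$ positions. They have disjoint inputs and are added into the same outputs. The sum is not a matrix product, because the summands disagree about which positions index rows and which index columns.

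The laser method deals with shared variables by discarding summands. OpenAI's separation \cite[Proposition~3.1]{Ope26b} keeps all of them. In the form given by Li \cite[Section~2]{Li26}, the resulting proof of $\omega<2.322$ has the following steps.
\begin{enumerate}
\item Bound the border rank of Strassen's tensor, and pass to a large power.
\item Tensor with multiplication in $\F[t]/(t^{2M})$, whose border rank is bounded by a second degeneration.
\item Number the sets $S$, and apply a third degeneration that gives weight $\lambda^{(k-\ell)^2}$ to the contribution of the $k$-th set to the $\ell$-th output block. As $\lambda\to0$, this leaves $M$ independent matrix products.
\item Cancel the multiplicity $M$ by iterating.
\item Take further tensor powers to turn degenerations into exact algorithms \cite{Bin80} and to remove a constant factor.
\end{enumerate}
The proof in \cite{DLSW26} uses similar degenerations, organized around a notion of tensor value.

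\subsection{Our Contributions: One Exact Identity}

We replace Steps 1--3 by a single interpolation. Since it is exact, Step 5 disappears, and Step 4 becomes ordinary block recursion. Two observations make this possible.

\paragraph{Too few evaluation points suffice.}
Give the $k$-th product in a batch its own set $S_k$ of $a$ variables among $x_1,\dots,x_{a+b}$. Write its row index in the exponents of these variables and its column index in the exponents of the others, always using exponents from $1$ to $q$. Add up all the left matrices, add up all the right matrices, and multiply. The product can have degree $2q$ in each variable, yet we sample each variable at only $q+1$ points. The terms we want have degree at most $q$ in each variable, so they are recovered. A term that mixes two members of the batch may be garbled, but it misses some variable, and it still misses that variable after interpolation. So it never affects a coefficient that we read.

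\paragraph{The degeneration parameter can be an ordinary variable.}
In Step 3, the degree in $\lambda$ is of order $M^2$, which is too large to pay for. If the labels $k$ are instead vectors of about $\sqrt{\log M}$ digits, squared distances are only $M^{o(1)}$. We can then afford to make the parameter one more direction of the same grid. Geometrically, the $k$-th answer is read at the point $(k,\|k\|^2)$ of a paraboloid. All terms of the $k$-th product lie on the tangent hyperplane at that point, which meets the paraboloid nowhere else.

\paragraph{Sources of the ingredients.}
The use of complementary supports is Strassen's, in the form given to it by Cohn, Kleinberg, Szegedy and Umans \cite{CKSU05}, who work in powers of a cyclic group. Separation by an auxiliary convolution with quadratic weights is OpenAI's idea; versions based on polynomial multiplication appear in \cite{Lu26,Pas26,Li26,DLSW26}. Li also reports a version by zeroing out in \cite[Lemma~3.3]{Ope26a}, so we do not claim that exact separation is itself new. Digit vectors and strict convexity go back to Behrend \cite{Beh46}, and our tangent hyperplanes are a variant of Beker's construction of skew corner-free sets \cite{Bek24}. The recursion is the equal-size case of Sch\"onhage's asymptotic sum inequality \cite{Sch81}, and we prove it where it is used.

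Theorem~\ref{thm:main} could also be deduced from Li's untwisting lemma. What we add is the identity of Claim~\ref{cl:coefficient}, which proves it directly, and the observation that this one inequality covers all of Table~\ref{table:result}. The stronger rectangular bounds of \cite{Uzn26,ABZ26} go through the longer analysis behind $9/4$.

\subsection{Limitations}

Our argument does not reach $9/4$, and its constants are far too large for practical use. It proves the exponent bounds of \cite{ADV25} without the Coppersmith--Winograd tensor, so it says nothing about that paper's intermediate statements on degenerations of this tensor.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a field and write $[n]\defeq\{1,\dots,n\}$. For integer vectors, $k\cdot u$ is the usual inner product and $\|k\|^2\defeq k\cdot k$.

\subsection{Rank and Exponents}

A \emph{bilinear algorithm} with $r$ multiplications forms $r$ products, each of a linear form in the left inputs and a linear form in the right inputs, and returns fixed linear combinations of these products. The \emph{rank} $R$ of a bilinear problem is the least such $r$. We write $\ang{m_1,m_2,m_3}$ for multiplying an $m_1\times m_2$ matrix by an $m_2\times m_3$ matrix, and $\ang{m_1,m_2,m_3}^{\oplus M}$ for a batch of $M$ independent instances. Correctness of a bilinear algorithm is an identity between coefficients, so the algorithm stays correct when the entries are replaced by matrix blocks.

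For $\kappa_1,\kappa_2,\kappa_3\ge0$, let $\omega(\kappa_1,\kappa_2,\kappa_3)$ be the infimum of all $\tau$ such that
\[R\bigl(\ang{\lceil n^{\kappa_1}\rceil,\lceil n^{\kappa_2}\rceil,\lceil n^{\kappa_3}\rceil}\bigr)=O(n^\tau),\]
and let $\omega\defeq\omega(1,1,1)$. As usual, counting all arithmetic operations gives the same exponents.

We use the standard properties of this function (see, e.g., \cite{LR83}). It is nondecreasing (pad with zeros), homogeneous of degree one (replace $n$ by a power), subadditive (multiply blockwise), and symmetric (rotate and transpose the form $\operatorname{tr}(ABC)$). It is at least $\kappa_1+\kappa_3$ (count the outputs) and at most $\kappa_1+\kappa_2+\kappa_3$. It follows that the function is convex, and that raising one argument by $\delta$ raises it by at most $\delta$. In particular, it is continuous.

\subsection{Interpolation on a Grid}

Our polynomials may have negative exponents.

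\begin{lemma}\label{lem:grid}
Let $E=E_1\times\dots\times E_m$ be a product of finite intervals of integers. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_m$, where $\Gamma_t\subseteq\F\setminus\{0\}$ and $|\Gamma_t|=|E_t|$. Every function $\Gamma\to\F$ agrees on $\Gamma$ with exactly one polynomial whose exponent vectors lie in $E$. The coefficients of this polynomial, the \emph{interpolant}, depend linearly on the values of the function.
\end{lemma}

\begin{proof}
The matrix $(\gamma^e)_{\gamma\in\Gamma_t,\,e\in E_t}$ is a Vandermonde matrix with its rows scaled by nonzero numbers, so it is invertible. The map from coefficients to values on $\Gamma$ is the Kronecker product of these matrices.
\end{proof}

\section{Algorithm Outline}\label{sec:outline}

The parameters of the algorithm are positive integers $q,a,b,s,d$ with $s^d\le\binom{a+b}{a}$. We set
\[N\defeq a+b,\qquad M\defeq s^d,\qquad C\defeq (q+1)^N\cdot3^d\cdot5ds^2.\]
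The input is a batch of $M$ products of shape $\ang{q^a,M,q^b}$, whose entries may be blocks.
\begin{enumerate}
\item \textbf{Encode} all the left matrices in a polynomial $f$ and all the right matrices in a polynomial $g$.
\item \textbf{Multiply} the values of $f$ and $g$ at each point of a grid of size $CM$. When the entries are blocks, do this recursively, in $C$ batches of $M$ products.
\item \textbf{Interpolate}, and read each entry of each answer from a single coefficient.
\end{enumerate}

\section{Interpolation Stage}\label{sec:interp}

\begin{prop}\label{prop:batch}
With the parameters of Section~\ref{sec:outline}, if $|\F|>\max\{q+1,\,5ds^2\}$, then
\[R\bigl(\ang{q^a,M,q^b}^{\oplus M}\bigr)\le CM.\]
\end{prop}

\subsection{Encoding}

Let $V\defeq\{0,\dots,s-1\}^d$, so that $|V|=M$. We use $V$ to index both the batch and the inner dimension. Thus we must compute $A_kB_k$ for every $k\in V$, where $A_k$ has entries $A_k[i,u]$ and $B_k$ has entries $B_k[v,j]$, for $i\in[q]^a$, $j\in[q]^b$ and $u,v\in V$.

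Since $M\le\binom Na$, we can choose distinct sets $S_k\subseteq[N]$ of size $a$, one for each $k\in V$. Let $T_k\defeq[N]\setminus S_k$. Take variables $x_1,\dots,x_N,\,y_1,\dots,y_d,\,z$. For $S=\{p_1<\dots<p_m\}$ and $i\in[q]^m$, write $x_S^i\defeq x_{p_1}^{i_1}\cdots x_{p_m}^{i_m}$, and write $y^u\defeq y_1^{u_1}\cdots y_d^{u_d}$. Define
\[
f_k\defeq\sum_{i,u}A_k[i,u]\;x_{S_k}^i\,y^{u}\,z^{2k\cdot u},\qquad
g_k\defeq\sum_{v,j}B_k[v,j]\;x_{T_k}^j\,y^{k-v}\,z^{\|k\|^2-2k\cdot v},
\]
and let $f\defeq\sum_kf_k$ and $g\defeq\sum_kg_k$.

\subsection{Decoding}

Let $E$ be the box of integer exponent vectors given by the ranges
\[[0,q]\ \text{ for each }x_p,\qquad[-s,2s)\ \text{ for each }y_t,\qquad[-2ds^2,3ds^2)\ \text{ for }z.\]
The field is large enough to contain a grid $\Gamma$ as in Lemma~\ref{lem:grid}, and $|\Gamma|=(q+1)^N(3s)^d\cdot5ds^2=CM$. Let $h$ be the interpolant of the values of $fg$ on $\Gamma$.

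\begin{claim}\label{cl:coefficient}
For all $\ell\in V$, $i\in[q]^a$ and $j\in[q]^b$, the entry $(A_\ell B_\ell)[i,j]$ is the coefficient in $h$ of
\begin{equation}\label{eq:target}
x_{S_\ell}^i\,x_{T_\ell}^j\,y^\ell\,z^{\|\ell\|^2}.
\end{equation}
\end{claim}

\begin{proof}
By linearity, $h$ is the sum over $k,k'\in V$ of the interpolants of $f_kg_{k'}$.

Suppose $k\ne k'$. The sets $S_k$ and $S_{k'}$ are distinct and have the same size, so there is some $p\in S_{k'}\setminus S_k$. The variable $x_p$ occurs in neither $f_k$ nor $g_{k'}$. Interpolating $f_kg_{k'}$ in the other variables gives a polynomial without $x_p$, and by uniqueness this is its interpolant on $\Gamma$. But \eqref{eq:target} contains every $x_p$ with a positive exponent, so this pair contributes nothing.

Suppose $k=k'$. Since $\|k\|^2+2k\cdot(u-v)=\|k+u-v\|^2-\|u-v\|^2$, we have
\[
f_kg_k=\sum_{i',u,v,j'}A_k[i',u]\,B_k[v,j']\;x_{S_k}^{i'}\,x_{T_k}^{j'}\;y^{k+u-v}\;z^{\|k+u-v\|^2-\|u-v\|^2}.
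\]
All its exponent vectors lie in $E$: the sets $S_k$ and $T_k$ are disjoint, the coordinates of $k,u,v$ lie in $[0,s)$, and $\|k\|^2$, $k\cdot u$, $k\cdot v$ lie in $[0,ds^2)$. Hence $f_kg_k$ is its own interpolant. If one of its monomials equals \eqref{eq:target}, then the exponents of $y$ give $k+u-v=\ell$, and the exponent of $z$ then gives $\|u-v\|^2=0$. So $u=v$ and $k=\ell$, and the exponents of $x$ give $i'=i$ and $j'=j$. Conversely, every such term has the monomial \eqref{eq:target}. The coefficient is therefore $\sum_uA_\ell[i,u]\,B_\ell[u,j]$.
\end{proof}

\subsection{Summary}

For each $\gamma\in\Gamma$, the value $f(\gamma)$ is a linear form in the left inputs and $g(\gamma)$ is a linear form in the right inputs. By Lemma~\ref{lem:grid} and Claim~\ref{cl:coefficient}, every output is a fixed linear combination of the $CM$ products $f(\gamma)g(\gamma)$. This proves Proposition~\ref{prop:batch}.

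\section{Recursion Stage}\label{sec:rec}

\begin{prop}\label{prop:rec}
With the parameters of Section~\ref{sec:outline}, over every field,
\[\omega(a\log q,\;d\log s,\;b\log q)\le\log C.\]
\end{prop}

\begin{proof}
First let $\F$ be large enough for Proposition~\ref{prop:batch}, and put $r_t\defeq R(\ang{q^{at},M^t,q^{bt}}^{\oplus M})$. Applied to blocks, Proposition~\ref{prop:batch} reduces a batch of $M$ products at level $t+1$ to $CM$ products at level $t$, which we divide into $C$ batches. Hence $r_{t+1}\le Cr_t$. As $r_0\le M$, we get $r_t\le MC^t$.

If $\F$ is too small, run this algorithm over a large enough finite extension $\K$, whose degree $e$ does not depend on $t$. In a basis of $\K$ over $\F$, each product costs $e^2$ multiplications in $\F$, and all other steps are $\F$-linear. So $r_t=O(C^t)$ over every field. Padding a product of shape $\ang{\lceil n^{a\log q}\rceil,\lceil n^{d\log s}\rceil,\lceil n^{b\log q}\rceil}$ to level $t=\lceil\log n\rceil$ shows that its rank is $O(n^{\log C})$.
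\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $N$, choose
\[a=\lfloor\theta N\rfloor,\qquad b=N-a,\qquad d=\Bigl\lfloor\sqrt{\log\tbinom Na}\Bigr\rfloor,\qquad s=2^d.\]
Then $s^d=2^{d^2}\le\binom Na$ and $d\le\sqrt N$. By Stirling's formula,
\[d\log s=d^2=\log\tbinom Na-O(\sqrt N)=H(\theta)N+o(N).\]
Also $\log C=N\log(q+1)+O(\sqrt N)$. Divide the inequality of Proposition~\ref{prop:rec} by $N$ and let $N\to\infty$, using homogeneity and continuity.
\end{proof}

\section{Numerical Result}\label{sec:numerical}

The only numerical facts we need are $\log3<1.585$ and $\log5<2.322$.

\paragraph{Balanced sets.}
For $\theta=1/2$, Theorem~\ref{thm:main} and homogeneity give $\omega(1,2/\log q,1)\le2\log(q+1)/\log q$. With $q=8,4,2$, this is
\[\omega(1,\tfrac23,1)\le\tfrac43\log3<2.114,\qquad\omega\le\log5<2.322,\qquad\omega(1,2,1)\le2\log3<3.170.\]

\paragraph{Unbalanced sets.}
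For $q=2$ and $\theta=1/3$, the theorem gives $\omega(\frac13,\,\log3-\frac23,\,\frac23)\le\log3$. By symmetry, also $\omega(\frac13,\,\frac23,\,\log3-\frac23)\le\log3$. Subadditivity then yields $\omega(\frac23,\log3,\log3)\le2\log3$. Therefore
\[\omega(1,\kappa,1)=2\qquad\text{for all }\kappa\le\frac{2}{3\log3},\text{ and in particular for all }\kappa\le0.42.\]

\paragraph{The table.}
By convexity, $\omega(1,\kappa,1)$ is at most the piecewise linear function through the points
\[(0,\,2),\qquad(0.42,\,2),\qquad(\tfrac23,\,2.114),\qquad(1,\,2.322),\qquad(2,\,3.170).\]
The middle column of Table~\ref{table:result} lists the values of this function, rounded up. Each is below the corresponding bound of \cite{ADV25}. At $\kappa=0.525$ the function is below $2.049<1+2\kappa$. Since $\omega(1,\kappa,1)-2\kappa$ is strictly decreasing, it follows that $\mu<0.525$.

\begin{remark}
The bound $\omega<2.371177$ already follows from one instance of Proposition~\ref{prop:rec}. Take $q=4$, $a=b=5007$, $d=100$ and $s=2^{100}$. Then $\binom{10014}{5007}\ge2^{10014}/10015>s^d$, and
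\[10000\,\omega\le\omega(10014,10000,10014)\le\log C<10014\cdot2.322+158.5+209<23621.\]
Hence $\omega<2.3621$.
\end{remark}

\end{document}
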